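# A Max-Correlation White Noise Test without a Fourth Moment

Claude

*Autonomous unpublished manuscript*

**Abstract**

Standard tests that a dependent time series is uncorrelated require a finite fourth moment. Without one, sample autocorrelations can have skewed stable limits at unknown rates. This paper shows that a max-correlation test needs only a moment of some order above two. We divide each sample autocovariance by the largest of three familiar standard errors. Under fast enough near epoch dependence, the maximum over as many as $n-1$ lags then has the null limit of a maximum of independent normals. This holds for GARCH-type martingale differences. With one more term in the standard error at the first lags, it holds for general white noise with regularly varying tails. Residuals are allowed, and neither symmetry nor a tail index estimate is needed. At remote lags the test attains the Gaussian detection boundary with its exact constant. At short lags it adapts to the tail index, and under geometric dependence it attains the optimal rate up to logarithms. We also show that tail regularity and the block standard error cannot be dispensed with.

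## 1 Introduction

Let $\{\epsilon_t\}$ be strictly stationary with mean zero, finite variance and autocorrelations $\rho(h)$. We observe $\hat\epsilon_1,\dots,\hat\epsilon_n$, which are the $\epsilon_t$ themselves or residuals from a fitted model. The hypotheses are
$$H_0:\rho(h)=0\ \text{ for all } h\ge1,\qquad H_1:\rho(h)\ne0\ \text{ for some } h\ge1 .$$
They involve two moments, while the usual theory for dependent white noise involves at least four. The gap matters in the leading application, since asset returns typically have a tail index $\kappa$ between two and four (Cont, 2001). For GARCH processes in that range, sample autocorrelations are of order $n^{2/\kappa-1}$ and have stable limits that depend on the model (Davis and Mikosch, 1998; Mikosch and Stărică, 2000).

Our statistic is defined as follows. Choose a maximum lag $L=L_n$ and a block length $b=b_n$, and put $I_j=\{(j-1)b+1,\dots,jb\}$. For a sequence $w$ define, with $t$ restricted to $h<t\le n$,
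$$S(h;w)=\sum_t w_tw_{t-h},\qquad B_j(h;w)=\sum_{t\in I_j}w_tw_{t-h},$$
$$Q(h;w)^2=\max\Big\{\sum_t w_t^2w_{t-h}^2,\ \sum_jB_j(h;w)^2\Big\}.$$
Let $\hat\sigma^2=n^{-1}\sum_t\hat\epsilon_t^2$ and $n_h=\max\{n-h,\,n/\ln n\}$. Then
$$\hat s(h)=\max\Big\{\sqrt{n_h}\,\hat\sigma^2,\ \ Q(h;\hat\epsilon),\ \ \lambda\, I(h\le b)\max_{t\le n}\hat\epsilon_t^2\Big\},\tag{1}$$
$$\hat t(h)=\frac{S(h;\hat\epsilon)}{\hat s(h)},\qquad \hat{\mathcal T}_n=\max_{1\le h\le L}|\hat t(h)|,\tag{2}$$
where $\lambda$ is $0$ or $b^2$. When $\lambda=0$, (1) is the largest of the classical, heteroskedasticity-robust and cluster-robust standard errors. Taking the larger of competing standard errors is a known rule of thumb (Angrist and Pischke, 2009). The test rejects when $\hat{\mathcal T}_n>z_L$, where $(2\Phi(z_L)-1)^L=1-\alpha$.

This is a weighted max-correlation statistic in the sense of Hill and Motegi (2020). They assume more than four moments and prove that a dependent wild bootstrap is valid along some sequence $L_n\to\infty$. In one of their GARCH designs, where the fourth moment appears to be infinite, the nominal 5% test rejects in 0.2% of samples of size 1000. They suggest inverse standard errors as weights and leave the matter open. Xiao and Wu (2014) obtain a Gumbel limit for $L=O(n^\eta)$, $\eta<1$, again with more than four moments. Shao (2011) and Zhang, Paparoditis and Politis (2021) use eight. The fixed-lag tests of Romano and Thombs (1996) and Lobato, Nankervis and Savin (2002) also rest on a Gaussian limit for $\sum_t\epsilon_t\epsilon_{t-h}$.

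Work on heavier tails has concentrated on a fixed number of lags. Davis and Resnick (1986) treat linear processes with iid innovations. Hill and Aguilar (2013) trim, which requires the trimming bias to be negligible, and Pedersen (2020) uses symmetry. Ibragimov, Pedersen and Skrobotov (2020) avoid symmetry by replacing $\rho(h)$ with correlations of power transforms, but these need not vanish under $H_0$. Subsampling a self-normalized mean, as in McElroy and Politis (2002), requires a limit law at the lag concerned. The moderate deviation theorems for block self-normalized sums of Chen, Shao, Wu and Xu (2016) and Gao, Shao and Shi (2022) need more than two moments of the summands. Here that generally means more than four moments of the data.

We prove that $\hat{\mathcal T}_n$ has a pivotal null limit with only $2+\delta$ moments. To our knowledge this is the first such result for dependent, asymmetric white noise with a growing number of lags. The argument has three parts.

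1. At a remote lag the factors of $\epsilon_t\epsilon_{t-h}$ are nearly independent, so the product effectively has as many moments as the data.
2. Some remote lags nevertheless align two clusters of extremes. Such a lag contains a bounded number of extreme blocks, and each adds a bounded amount to a block $t$-ratio. These lags are too rare to produce the maximum.
3. The short lags are not Gaussian, but we show that they are $O(\sqrt{\ln b})$, which is below the critical value $z_L\sim\sqrt{2\ln L}$. Their law therefore never has to be estimated.

The price is a stronger dependence condition than those of Hill and Motegi (2020) and Xiao and Wu (2014).

Section 2 gives the null limit. Section 3 treats power and lower bounds, and Section 4 concludes. All proofs are in the Appendix.

We write $\|\cdot\|_p$ for the $L_p$-norm, $|\cdot|_p$ for the $l_p$-norm of a vector, and $I(\cdot)$ for an indicator. $C$ is a constant that may change from line to line. "W.p.a.1" means with probability approaching one. Finally, $M_n=\max_{t\le n}\epsilon_t^2$.

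## 2 Max-Correlation Test

### 2.1 Assumptions

Let $\{\upsilon_t\}$ be iid and $m=\lfloor b/4\rfloor$. For a process $w$ write $w_t^{(m)}=E[w_t\mid\upsilon_{t-m},\dots,\upsilon_{t+m}]$.

**Assumption 1 (data generating process).**

*a.* $\epsilon_t=g(\dots,\upsilon_{t-1},\upsilon_t,\upsilon_{t+1},\dots)$ has mean zero and positive variance, and $E|\epsilon_t|^p<\infty$ for some $p>2$.

*b.* $\|\epsilon_t-\epsilon_t^{(m)}\|_2=O(1/n)$.

**Assumption 2 (residuals).** For a fixed $d\ge0$,
$$\hat\epsilon_t=\epsilon_t+\hat u_0+\sum_{i=1}^d\hat u_iZ_{i,t}+r_{n,t},$$
where each $Z_i$ satisfies Assumption 1 on the same base. Further, $\hat u_0=O_p(n^{-1/2})$, $\hat u_i=O_p(n^{-1/2}+\lambda M_n/n)$ for $i\ge1$, and $\sum_{t\le n}|r_{n,t}|=O_p(1)$.

**Assumption 3 (regularity).** At least one of the following holds.

*a.* $\epsilon_t$ is a martingale difference for a filtration $\mathcal F_t$, and for some $c>0$,
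$$P\big(\epsilon_t^2\ge c^2E[\epsilon_t^2\mid\mathcal F_{t-1}]\ \big|\ \mathcal F_{t-1}\big)\ge c\quad a.s.$$
Here $\lambda$ may be $0$ or $b^2$.

*b.* $\lambda=b^2$, and for some $C,\delta>0$ and all $x\ge1$,
$$E[\epsilon_t^2I(\epsilon_t^2>x)]\le C\{xP(\epsilon_t^2>x)+x^{-1-\delta}\}.$$

The tuning parameters always satisfy
$$\ln n\le b\le L^\theta,\qquad L\le n-1.\tag{3}$$
Here $\theta>0$ is a sufficiently small constant that depends only on $p$, and on $c$ or $\delta$ when Assumption 3 is used.

**Remark 1.** Under geometric near epoch dependence we may take $b=\lceil\ln^2n\rceil$ and any $L\le n-1$ with $\ln L/\ln\ln n\to\infty$. This requires no knowledge of $\theta$ or of the tails. With $L=n-1$, polynomial near epoch dependence of size above $1/\theta$ is also covered. We do not optimize $\theta$.

**Remark 2.** Assumption 2 covers centering at a root-$n$ consistent mean. It also covers a smooth filter $\epsilon_t(\phi)$ with a root-$n$ consistent $\hat\phi$, if the centered gradient satisfies Assumption 1 and the Hessian has an integrable local envelope. Take $Z$ to be the centered gradient and absorb the mean of the gradient in $\hat u_0$. The term $\lambda M_n/n$ leaves room for the slower estimators that arise under heavy tails. The estimator need not have a limit law.

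**Remark 3.** Assumption 3.a holds whenever $\epsilon_t=\sigma_t\eta_t$, with $\sigma_t$ predictable and $\eta_t$ an iid, mean zero, unit variance innovation, however skewed. Consider GARCH(1,1) with $\alpha_1+\beta_1<1$ and $E|\eta_t|^r<\infty$ for some $r>2$. Then $E(\alpha_1\eta_t^2+\beta_1)^{p/2}<1$ for some $p>2$. Truncating the series for $\sigma_t^2$ after $m$ terms has $L_1$ error $O((\alpha_1+\beta_1)^m)$. So every such process is covered with $\lambda=0$.

**Remark 4.** Assumption 3.b concerns the marginal law only. It holds if a moment above four exists. By Karamata's theorem it also holds if $|\epsilon_t|$ is regularly varying with any index $\kappa>2$. An example is the bilinear white noise $\epsilon_t=\beta\upsilon_{t-1}\epsilon_{t-2}+\upsilon_t$ with standard normal $\upsilon_t$ and $0<|\beta|<1$. It has a power tail (Goldie, 1991), and no fourth moment once $3\beta^4\ge1$.

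### 2.2 Null Limit

Let $\mathcal G$ have distribution function $\exp(-\pi^{-1/2}e^{-x/2})$. The remote lags need no tail regularity.

**Lemma 2.1.** *Under $H_0$ and Assumptions 1 and 2,*
$$\max_{b<h\le L}\hat t(h)^2-2\ln L+\ln\ln L\ \overset{d}{\to}\ \mathcal G .$$

The short lags are bounded without reference to a limit law.

**Lemma 2.2.** *Under $H_0$ and Assumptions 1–3, $\max_{h\le b}|\hat t(h)|\le C_*\sqrt{\ln b}$ w.p.a.1. The constant $C_*$ depends only on $c$ under Assumption 3.a, and is absolute under Assumption 3.b.*

Together they give the main result.

**Theorem 2.3.** *Under $H_0$ and Assumptions 1–3, $\hat{\mathcal T}_n^2-2\ln L+\ln\ln L\overset{d}{\to}\mathcal G$, and*
$$\sup_{x\ge0}\big|P(\hat{\mathcal T}_n\le x)-(2\Phi(x)-1)^L\big|\to0 .$$
*In particular $P(\hat{\mathcal T}_n>z_L)\to\alpha$.*

For a martingale difference the products $\epsilon_t\epsilon_{t-h}$ are again martingale differences. One might therefore expect the heteroskedasticity-robust standard error, used for example by Dalla, Giraitis and Phillips (2022), to suffice. Below four moments it does not.

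**Proposition 2.4.** *Let $2<p<4$, $b=\lceil\ln^2n\rceil$, $L=\lfloor n/2\rfloor$, $\lambda=0$ and $\hat\epsilon=\epsilon$. There is a white noise satisfying Assumptions 1 and 3.a for which the test rejects w.p.a.1 if $\sum_jB_j^2$ is omitted from $Q$.*

## 3 Power and Optimality

In this section $\hat\epsilon=\epsilon$.

### 3.1 Power

Let $\mathcal H=\{h:\ b<h\le L,\ n-h\ge n/\ln n\}$, and for $r>0$ put
$$\psi_h(r)=\sqrt{2r\ln L/(n-h)} .$$

**Theorem 3.1.** *$P(\hat{\mathcal T}_n>z_L)\to1$ in each of the following cases.*

*a. $\epsilon_t$ is stationary and ergodic with mean zero, $E|\epsilon_t|^p<\infty$ for some $p>2$, and $H_1$ holds.*

*b. The process may change with $n$. It satisfies Assumption 1 uniformly, its variance is bounded away from zero, and $P(|\epsilon_t|>x)\le Cx^{-\kappa}$ for some $\kappa\in(2,4)$. For some $h_n\le\min\{L,n/2\}$,*
$$\frac{|\rho(h_n)|}{(\sqrt b+\lambda)\sqrt{\ln n}\ n^{2/\kappa-1}}\to\infty .$$

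*c. $\epsilon_t=e_t\pm\psi_h(r)e_{t-h}$ with $h=h_n\in\mathcal H$ and $r>1$, where $e_t$ is a white noise satisfying Assumption 1.*

### 3.2 Lower Bounds

Below, $d_n$ is the total variation distance between laws of $(\epsilon_1,\dots,\epsilon_n)$. The power of any test exceeds its null rejection probability by at most $d_n$.

**Theorem 3.2.**

*a. Let $e_t$ be iid $N(0,1)$ with law $P_0$, and let $r<1$. Let $P_h$ be the law of $(e_t+\psi_h(r)e_{t-h})/(1+\psi_h(r)^2)^{1/2}$. Then $d_n(P_0,|\mathcal H|^{-1}\sum_{h\in\mathcal H}P_h)\to0$.*

*b. Let $2<\kappa<4$. There is a white noise $P_0$ satisfying Assumption 1 and the tail condition in Assumption 3.b with the following property. For each $\eta\in(0,1)$ there are 1-dependent laws $P_n$, obeying the variance and tail bounds in Theorem 3.1.b, with $\rho(1)\ge c_\eta n^{2/\kappa-1}$ for some $c_\eta>0$ and $d_n(P_0,P_n)\le\eta$.*

*c. Let $2<p<4$. There are a 1-dependent white noise $P_0$ satisfying Assumption 1, integers $n_k\to\infty$, and 1-dependent laws $P_k$, such that $d_{n_k}(P_0,P_k)\to0$, while under $P_k$*
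$$|\epsilon_t|\le\ln n_k\qquad\text{and}\qquad\rho(1)\ge n_k^{2/p-1}/\ln n_k .$$

**Remark 5.** By Theorems 3.1.c and 3.2.a, heavy tails and nonlinear dependence cost nothing at remote lags. The test attains the boundary $r=1$, which cannot be improved even for Gaussian data. By Theorems 3.1.b and 3.2.b, the choice $b=\lceil\ln^2n\rceil$ attains the optimal short-lag rate $n^{2/\kappa-1}$ up to logarithms, for every $\kappa\in(2,4)$ at once.

**Remark 6.** In part (c) the alternatives are nearly bounded, and their correlation exceeds $n^{-1/2}$ by a power of $n$. A test that detects them must reject the fixed white noise $P_0$ w.p.a.1 along $n_k$. So a moment of order below four cannot by itself justify any such test. In particular, Assumption 3 cannot be deleted from Theorem 2.3.

## 4 Conclusion

Below four moments, the difficulty in testing for white noise is confined to the short lags and to a thin set of remote lags. Block standard errors limit the influence of both, and a maximum over many lags is then decided by the remaining, Gaussian, lags. The resulting test has exact asymptotic size and adapts to the tail index.

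The results are asymptotic, and we report no simulations. The choice $\lambda=b^2$ is likely to be very conservative at short lags in moderate samples, but it is not needed under Assumption 3.a. With light tails, the growing critical value costs a logarithmic factor at a fixed lag relative to root-$n$ tests. Long memory in volatility remains open.

## A Appendix: Proofs

We may take $p\le3$. In the proofs of the lemmas we also take $E\epsilon_t^2=1$, since (2) is scale invariant. By (3), $\ln n\le b\le n^\theta$. The constant $\theta$ is chosen last, so each of the finitely many powers of $b$ that occur is negligible against the stated powers of $n$.

Put $X_t=\epsilon_t^{(m)}$. Sets of these variables that are more than $2m$ apart are independent, and $4m\le b$. Note that $Q(h;w)$ is a norm of the vector $y=(w_tw_{t-h})_t$. This norm is at most $|y|_1$ and at most $\sqrt b\,|y|_2$.

The first lemma is the usual coloring device (cf. Janson, 2004).

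**Lemma A.1.** *Let $|\xi_j|\le A$, where each $\xi_j$ is a function of a set of $\upsilon_t$'s that meets fewer than $\chi$ of the other sets. Put $V=\sum_jE\xi_j^2$. Then for $y>0$,*
$$P\Big(\Big|\sum_j(\xi_j-E\xi_j)\Big|>2y\sqrt{\chi V}+2\chi Ay^2\Big)\le2\chi e^{-y^2}.$$

**Proof.** Greedy coloring splits the variables into $\chi$ classes, each consisting of independent variables. Apply Bernstein's inequality to each class and add the bounds. QED.

For sums over the blocks $I_j$ at a given lag, $\chi$ is an absolute constant. For individual lag products, $\chi\le Cb$.

Define
$$q=\frac{p+2}2,\qquad\iota=\frac{q-2}{60q},\qquad\tau=n^{1/60},$$
$$U_t=X_tI(|X_t|\le\tau)-E[X_tI(|X_t|\le\tau)] .$$
Then $|U_t|\le2\tau$ and $\|X_t-U_t\|_q\le C\tau^{-(p-q)/q}=Cn^{-\iota}$. Under $H_0$ the autocovariances of $U$ therefore satisfy $\gamma_U(k)=I(k=0)+O(n^{-\iota})$ uniformly in $k$, and they vanish for $|k|>2m$. Moreover, for $h,k>b$,
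$$E[U_tU_{t-h}U_sU_{s-k}]=\gamma_U(t-s)\,\gamma_U(t-s-h+k).\tag{A.1}$$
To see this, note that the left side vanishes unless each of $t$ and $t-h$ is within $2m$ of $s$ or $s-k$. Since $h,k>4m$, this forces $t$ to be within $2m$ of $s$, and $t-h$ within $2m$ of $s-k$. The two pairs are then more than $2m$ apart, so the expectation factors. In all other cases both sides vanish.

The next lemma treats the bounded series $U$. It uses Stein's method with a smooth maximum, as in Chernozhukov, Chetverikov and Kato (2013) and Röllin (2013). The tail bound follows an idea of Chatterjee (2007).

**Lemma A.2.** *Let $H_0$ and Assumption 1 hold, and put $W_h=S(h;U)/\sqrt{n_h}$.*

*a. $\max_{b<h\le L}W_h^2-2\ln L+\ln\ln L\overset d\to\mathcal G$.*

*b. For each $\zeta>0$ and all large $n$, $P(|W_h|>x)\le2\exp\{-x^2/(2+2\zeta)\}$ for $b<h\le L$ and $0\le x\le\ln n$.*

**Proof.** Write $\xi_{t,h}=U_tU_{t-h}/\sqrt{n_h}$, which has mean zero. Let $W-\Delta^{t,h}$ be the vector $W=(W_k)_{b<k\le L}$ recomputed after setting $U_s=0$ for every $s$ within $2m$ of $t$ or $t-h$. It is independent of $\xi_{t,h}$. At most $Cb$ terms change in each coordinate, so
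$$|\Delta^{t,h}|_\infty\le D:=Cb\tau^2\sqrt{\ln n/n},\qquad\sum_t|\xi_{t,h}|\le4\tau^2\sqrt{n\ln n},\qquad D^2\sum_t|\xi_{t,h}|\le n^{-1/3}.\tag{A.2}$$

Put $\Gamma_{hk}=\sum_t\xi_{t,h}\Delta^{t,h}_k$ and $v_h=(n-h)/n_h\le1$. By independence and (A.1),
$$E\Gamma_{hk}=E[W_hW_k]=v_hI(h=k)+O(b^2n^{-\iota}).$$
The $t$-th summand of $\Gamma_{hk}$ is bounded by $Cb\tau^4\ln n/n$. It depends only on innovations within $b$ of $t$, $t-h$, $t\pm k$ and $t-h\pm k$. Lemma A.1 with $\chi\le Cb$ and $y=n^{1/3}$, and a union bound, give
$$P\Big(\max_{h,k}|\Gamma_{hk}-v_hI(h=k)|>n^{-\iota/2}\Big)\le\exp(-n^{2/3}/2).\tag{A.3}$$
Also $|\Gamma_{hk}|\le n$ always.

**Claim (a).** Let $\beta=\ln^3n$ and
$$f(z)=\beta^{-1}\ln\sum_h2\cosh(\beta z_h),\qquad\pi_h(z)=\frac{\cosh(\beta z_h)}{\sum_k\cosh(\beta z_k)} .$$
Then $0\le f(z)-|z|_\infty\le C/\ln^2n$. Put $F(z)=g_0(\beta(f(z)-x))$, where $g_0$ is a fixed smooth decreasing function equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Direct differentiation gives
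$$\sum_k|\partial_{hk}F|\le C\beta^2\pi_h,\qquad\sum_{k,l}|\partial_{hkl}F|\le C\beta^3\pi_h,\qquad\pi_h(z+w)\le e^{2\beta|w|_\infty}\pi_h(z).$$

Let $G_h\sim N(0,v_h)$ be independent of each other and of $W$, and let $Y=\sqrt s\,W+\sqrt{1-s}\,G$. We have $E[\xi_{t,h}\partial_hF(Y-\sqrt s\Delta^{t,h})]=0$. Subtract this from $E[\xi_{t,h}\partial_hF(Y)]$ and expand around $Y$, noting $\beta D\le1$. With Gaussian integration by parts and (A.2), we obtain
$$\frac d{ds}EF(Y)=\frac12\sum_{h,k}E\big[\partial_{hk}F(Y)\{\Gamma_{hk}-v_hI(h=k)\}\big]+O(\beta^3n^{-1/3}).$$
By (A.3) this is $o(1)$ uniformly in $s$ and $x$. Hence $P(|W|_\infty\le x)$ lies between the two values $P(|G|_\infty\le x\pm C/\ln^2n)$, up to $o(1)$.

Among the $G_h$, $L-o(L)$ have unit variance and the others have variance at most one. The classical limit for independent normal maxima therefore applies to $|G|_\infty$. It is unaffected by shifts of order $o(1/\sqrt{\ln L})$, which proves the claim.

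**Claim (b).** Let $\varphi(u)=Ee^{uW_h}\ge1$, with $0\le u\le\ln n$. Then
$$\varphi'(u)=\sum_tE\big[\xi_{t,h}e^{uW_h}(1-e^{-u\Delta_h^{t,h}})\big]\le uE[\Gamma_{hh}e^{uW_h}]+u^2n^{-1/3}\varphi(u).$$
By (A.2), $u|W_h|\le n^{3/5}$. So the event in (A.3) contributes $o(1)$ to the expectation on the right, and $\varphi'(u)\le(1+\zeta)u\varphi(u)$ for large $n$. Integrate and apply Markov's inequality. The same argument applies to $-W_h$. QED.

**Proof of Lemma 2.1.** All bounds are uniform over $b<h\le L$.

**Step 1 (reduction).** Put $U_0=U$, $U_i=Z_i^{(m)}$ for $1\le i\le d$, $U_{d+1}=n^\iota(X-U)$ and $\hat u_{d+1}=n^{-\iota}$. These processes have mean zero and bounded $L_q$-norms. Since $M_n=O_p(n^{2/p})$, we have $\hat u_i=O_p(n^{-\iota})$ for $i\ge1$. Thus
$$\hat\epsilon_t=\tilde\epsilon_t+\hat u_0+\tilde r_t,\qquad\tilde\epsilon_t=U_t+\sum_{i=1}^{d+1}\hat u_iU_{i,t},\qquad|\tilde r|_1=O_p(1).$$

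We have $|\tilde\epsilon|_\infty=O_p(n^{1/q})$ and $|\tilde\epsilon|_2=O_p(\sqrt n)$. Kolmogorov's inequality on residue classes modulo $2m+1$ shows that the partial sums of $\tilde\epsilon$ are uniformly $O_p(\sqrt{nb})$. So deleting $\tilde r$ changes $S$ and $Q$ by $O_p(n^{1/q})$, and deleting $\hat u_0$ changes them by $O_p(\sqrt b)$.

Further, $\hat\sigma^2=1+O_p(n^{-\iota})$, because $|\hat\epsilon-U|_2=O_p(n^{1/2-\iota})$ and $\mathrm{Var}(n^{-1}\sum U_t^2)\le Cb\tau^4/n$. Hence
$$|\hat t(h)-\tilde t(h)|\le O_p(n^{-\iota})(1+|\tilde t(h)|),\qquad\tilde t(h):=\frac{S(h;\tilde\epsilon)}{\max\{\sqrt{n_h},Q(h;\tilde\epsilon)\}} .\tag{A.4}$$

**Step 2 (large blocks).** Let
$$H_t=\sum_{i=0}^{d+1}|U_{i,t}|,\qquad R_j(h)=B_j(h;H),\qquad\ell=n^{1/4+1/(2q)}.$$
Call block $j$ *large* at lag $h$ if $R_j(h)>\ell$. Call $h$ *regular* if it has no large block. Since $H_t$ and $H_{t-h}$ are independent, $\|R_j(h)\|_q\le Cb$. With $c_1=(q-2)/8$, it follows that
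$$\sum_jER_j(h)^2\le Cnb,\qquad\sum_jP(R_j(h)>\ell)\le Cb^qn^{-(q-2)/4}\le n^{-c_1}.\tag{A.5}$$
A color class of independent blocks contains $k$ or more large blocks with probability at most $n^{-c_1k}$. Take $k>2/c_1$ and sum over classes and lags. There is then a constant $K$ such that, w.p.a.1, no lag has more than $K$ large blocks.

Fix $i,i'\in\{0,\dots,d+1\}$, and put $\xi_j=I(R_j(h)\le\ell)\sum_{t\in I_j}U_{i,t}U_{i',t-h}$, with $h<t\le n$. Without the indicator this has mean zero. So (A.5) and the Cauchy–Schwarz inequality give $|\sum_jE\xi_j|\le C\sqrt{nb}$. Apply Lemma A.1 with $y^2=3\ln n$ to the $\xi_j$, and to the variables $R_j^2I(R_j\le\ell)$. W.p.a.1, for all $h,i,i'$,
$$\Big|\sum_j\xi_j\Big|\le Cb\sqrt n,\qquad\sum_jR_j(h)^2I(R_j(h)\le\ell)\le Cnb.\tag{A.6}$$
Expand the products $\tilde\epsilon_t\tilde\epsilon_{t-h}$ on the blocks that are not large, and use $|B_j(h;U)|\le4b\tau^2$ on the others. This gives
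$$S(h;\tilde\epsilon)=S(h;U)+\sum_{j\text{ large}}B_j(h;\tilde\epsilon)+O_p(bn^{1/2-\iota}).\tag{A.7}$$
The middle term is at most $\sqrt K\,Q(h;\tilde\epsilon)$ in absolute value. Therefore, at every lag,
$$|\tilde t(h)|\le|W_h|+\sqrt K+o_p(1).\tag{A.8}$$

**Step 3 (regular lags).** By (A.1), both sums in $Q(h;U)^2$ have mean at most $n-h+Cbn^{1-\iota}$. Each is a sum over blocks of terms bounded by $16b^2\tau^4$. Lemma A.1 yields $Q(h;U)^2\le n_h(1+Cb^2n^{-\iota})$ for all $h$, w.p.a.1.

Also $|\tilde\epsilon_t\tilde\epsilon_{t-h}-U_tU_{t-h}|\le O_p(n^{-\iota})H_tH_{t-h}$. At a regular lag, (A.6) then gives $Q(h;\tilde\epsilon)\le Q(h;U)+O_p(n^{-\iota}\sqrt{nb})$. With (A.7), we obtain at regular lags
$$Q(h;\tilde\epsilon)\le\sqrt{n_h}\,(1+O_p(n^{-\iota/2})),\qquad|\tilde t(h)-W_h|\le O_p(n^{-\iota/2})(1+|W_h|).\tag{A.9}$$

**Step 4 (other lags).** At most $Cb$ terms of $W_h$ share an innovation with $R_j(h)$. Removing them changes $W_h$ by at most $1/2$ and leaves a variable independent of $R_j(h)$. Hence
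$$P(R_j(h)>\ell,\ |W_h|>x)\le P(R_j(h)>\ell)\,P(|W_h|>x-1).$$
Take $\zeta=c_1/5$ and $x=(1-\zeta)\sqrt{2\ln L}$. By Lemma A.2.b the last factor is eventually at most $L^{-1+4\zeta}$. By (A.5), the sum over $j$ and $h$ is at most $n^{-c_1}L^{4\zeta}\to0$.

So by (A.4) and (A.8), w.p.a.1 both $|W_h|$ and $|\hat t(h)|$ are below $(1-\zeta/2)\sqrt{2\ln L}$ at every lag that is not regular. On the other hand, $|W|_\infty/\sqrt{2\ln L}\overset p\to1$ by Lemma A.2.a. Now (A.4) and (A.9) give
$$\max_{b<h\le L}|\hat t(h)|=|W|_\infty+o_p(1/\sqrt{\ln n}),$$
and Lemma A.2.a completes the proof. QED.

For the short lags under Assumption 3.a we use an exponential supermartingale of the kind studied by de la Peña, Klass and Lai (2004).

**Lemma A.3.** *For each $c>0$ there is $C_0$ such that $E\exp(z-C_0z^2)\le1$ whenever $Ez=0$, $Ez^2=v<\infty$ and $P(z^2\ge c^2v)\ge c$.*

**Proof.** Write $C_0=R+1/2$ with $R\ge2$. Then
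$$e^{z-C_0z^2}\le1+z+z^2/2-\tfrac15(1-e^{-Rz^2}).$$
For $|z|\le1$ this follows from $1/5\le e^{z-z^2/2}\le1+z+z^2/2$. For $|z|>1$ the left side is at most $e^{-3/2}$ and the right side is at least $3/10$.

The expectation is therefore at most $1+v/2-(c/10)\min\{Rc^2v,1\}$. This is at most one if $v\le c/5$ and $R\ge5/c^3$. If $v>c/5$, splitting on the event $\{z^2\ge c^2v\}$ gives the bound $(1-c)e^{1/(4C_0)}+e^{1/2-Rc^3/5}$, which is below one for large $R$. QED.

**Proof of Lemma 2.2.**

**Step 1 (reduction).** Let $\Lambda=\sqrt n+\lambda M_n$, and let $w$ be $\epsilon$ or $X$. Assumptions 1 and 2 give
$$|\hat\epsilon-w|_2=O_p(\Lambda/\sqrt n)=O_p(1)+o_p(\sqrt{M_n}).$$
Thus $\max_t\hat\epsilon_t^2\ge M_n/2-O_p(1)$. Since $\hat\sigma^2\overset p\to1$, we have $\min_{h\le b}\hat s(h)\ge\Lambda/5$ w.p.a.1. Uniformly in $h$,
$$|S(h;\hat\epsilon)-S(h;w)|\le|\hat\epsilon-w|_2(|\hat\epsilon|_2+|w|_2)=O_p(\Lambda),$$
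$$|Q(h;\hat\epsilon)-Q(h;w)|\le\sqrt b\,|\hat\epsilon-w|_2(|\hat\epsilon|_\infty+|w|_\infty)=o_p(\Lambda).$$
Put $y=\sqrt{3\ln b}\to\infty$. It suffices to prove, for one choice of $w$, that w.p.a.1
$$|S(h;w)|\le Cy\{Q(h;w)+\Lambda\}\quad\text{for all }h\le b,\tag{A.10}$$
where $C$ is absolute or depends only on $c$.

**Step 2 (Assumption 3.a).** Take $w=\epsilon$. Apply Lemma A.3 conditionally to $z=u\epsilon_t\epsilon_{t-h}$ and iterate over $t$. This gives $E\exp\{uS(h;\epsilon)-C_0u^2Q(h;\epsilon)^2\}\le1$ for every real $u$.

Use Markov's inequality with $u=\pm y2^{-k}$, for all integers $k$ with $1\le2^k\le2n^2$. Outside an event of probability $O(b\ln n/b^3)$,
$$|S(h;\epsilon)|\le y\{C_02^{-k}Q(h;\epsilon)^2+2^k\}\quad\text{for all such }k\text{ and all }h\le b.$$
W.p.a.1, $Q(h;\epsilon)\le\sum_t\epsilon_t^2\le n^2$ for all $h$. Choosing $k$ with $2^{k-1}<\max\{Q(h;\epsilon),\sqrt n\}\le2^k$ gives (A.10).

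**Step 3 (Assumption 3.b).** Take $w=X$. Let $x_n$ be the least $x$ with $P(\epsilon_t^2>x)\le b^{3/2}/n$, and let $a=\max\{x_n,n^{1/(2+\delta)}\}$. We first show that
$$b^2a\le9\Lambda\quad\text{w.p.a.1.}\tag{A.11}$$
If $a=n^{1/(2+\delta)}$, then $b^2a\le\sqrt n$. Otherwise $P(\epsilon_t^2\ge a)\ge b^{3/2}/n$, so $P(X_t^2\ge a/4)\ge b^{3/2}/(2n)$ by Assumption 1.b. The sample contains at least $n/b$ independent $X_t$, hence $|X|_\infty\ge\sqrt a/2$ w.p.a.1. Since $|\epsilon-X|_\infty=O_p(1)$, we get $M_n\ge a/9$ w.p.a.1, and (A.11) follows.

Next put
$$Y_t=X_tX_{t-h}I(X_t^2\le4a,\ X_{t-h}^2\le4a),\qquad N=2\sum_{t\le n}X_t^2I(X_t^2>4a).$$
For every $h$ we have $\sum_t|X_tX_{t-h}-Y_t|\le N$. Also
$$X_t^2I(X_t^2>4a)\le4\epsilon_t^2I(\epsilon_t^2>a)+4(\epsilon_t-X_t)^2,\tag{A.12}$$
so Assumption 3.b gives $EN=O(b^{3/2}a)$. Under $H_0$, $nE[X_tX_{t-h}]=O(1)$. Therefore $|\sum_tEY_t|=O(b^{3/2}a)$.

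Let $\bar B_j=\sum_{t\in I_j}Y_t$ and $V=\sum_jE\bar B_j^2$. Then $|\bar B_j|\le4ab$. Apply Lemma A.1 to $\bar B_j$ and to $\bar B_j^2$. Outside an event of probability $O(b^{-2})$, for all $h\le b$ and with absolute constants,
$$\Big|\sum_j(\bar B_j-E\bar B_j)\Big|\le C(y\sqrt V+y^2ab),\qquad V\le\sum_j\bar B_j^2+C(yab\sqrt V+y^2a^2b^2).$$
The second inequality implies $\sqrt V\le C\{Q(h;X)+N+yab\}$. Since $y\le\sqrt b$ eventually,
$$|S(h;X)|\le Cy\{Q(h;X)+O_p(b^{3/2}a)\}.$$
By (A.11), $b^{3/2}a=o_p(\Lambda)$. This proves (A.10). QED.

**Proof of Theorem 2.3.** Take $\theta\le C_*^{-2}$. W.p.a.1 the maximum over $h\le b$ is at most $\sqrt{\ln L}$ by Lemma 2.2, and the maximum over $h>b$ exceeds $\sqrt{\ln L}$ by Lemma 2.1. So $\hat{\mathcal T}_n$ has the limit in Lemma 2.1. The maximum of $L$ independent $|N(0,1)|$ variables has the same continuous limit under the same normalization, which gives the uniform statement. QED.

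**Proof of Proposition 2.4.** Fix $\kappa\in(p,4)$ and $\gamma\in(1/4,1/\kappa)$. Let $J_t$ be iid with $P(J_t=k)$ proportional to $e^{-\kappa k}$, $k\ge0$. Independently, let $\eta_t$ be iid, equal to $1$ with probability $1-\varsigma$ and to $-(1-\varsigma)/\varsigma$ otherwise. Define
$$\sigma_t=\max\big(\{1\}\cup\{e^{J_s}:0\le t-s<12J_s\}\big),\qquad\epsilon_t=\sigma_t\eta_t .$$
Then $E\sigma_t^p\le1+C\sum_kke^{(p-\kappa)k}<\infty$. Ignoring the $J_s$ with $s<t-m$ causes a mean square error of at most $C\sum_{12k>m}ke^{(2-\kappa)k}$. So Assumptions 1 and 3.a hold.

Let $k=\lceil\gamma\ln n\rceil$. Call $s$ *good* if $J_s=k$ and $\eta=1$ on the stretch $[s,s+12k)$. For small $\varsigma$ this has probability at least $n^{-1+c'}$, with $c'>0$. By Chebyshev's inequality, the numbers of good sites in $[1,n/8]$ and in $[n/4,n/2]$ are asymptotic in probability to their means. The same then holds for the number of good pairs $(s,t)$, with one site from each range.

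Condition on a given pair being good, and put $h=t-s$. With conditional probability tending to one, no other $J_u$ raises the volatility above $e^k$ on the two stretches. The $12k$ lag-$h$ products that join the stretches then all equal $e^{2k}$.

Given $J$, the other lag-$h$ products are centered and orthogonal, because they contain distinct nonempty sets of unconditioned $\eta$'s. We may discard every $J_u$ with $12J_u>n/10$, since w.p.a.1 none affects the sample. Apart from the two planted values of $J$, volatilities at distance $h\ge n/8$ are then independent. So the conditional variances of the other products sum to $O_p(n+ke^{2k})=o_p(e^{4k})$. Also $\hat\sigma^2=O_p(1)$.

The modified $t$-ratio at lag $h$ is therefore $(1+o_p(1))\sqrt{12k}$, uniformly over pairs, and $12k>3\ln n$. Hence the expected number of good pairs at which it fails to exceed $z_L\sim\sqrt{2\ln n}$ is a vanishing fraction of the expected number of good pairs. W.p.a.1 some good pair causes rejection. QED.

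**Proof of Theorem 3.1.** If $g_t\ge0$ and $Eg_t^{p/2}\le C$, then
$$\Big\{\sum_j\Big(\sum_{t\in I_j}g_t\Big)^2\Big\}^{1/2}\le\Big\{\sum_j\Big(\sum_{t\in I_j}g_t\Big)^{p/2}\Big\}^{2/p}=O_p(bn^{2/p}).\tag{A.13}$$

**Claim (a).** Fix $h$ with $\rho(h)\ne0$. By the ergodic theorem, $S(h;\epsilon)/n$ has a nonzero limit. By (A.13), $\hat s(h)=O_p(b^2n^{2/p})$. So $|\hat t(h)|$ grows like a power of $n$.

**Claim (b).** Define $Y_t$ and $N$ as in Step 3 above, now with $a=n^{2/\kappa}$ and $h=h_n$. The tail bound and (A.12) give $EN=O(a)$. The inequality
$$\min\{X_t^4,16a^2\}\le16\min\{\epsilon_t^4,a^2\}+16a(\epsilon_t-X_t)^2$$
gives $\sum_tEY_t^2=O(a^2)$. Each $Y_t$ is independent of all but $Cb$ others, so $\mathrm{Var}(\sum_tY_t)=O(ba^2)$. Finally, $\sum_t|\epsilon_t\epsilon_{t-h}-X_tX_{t-h}|=O_p(1)$. It follows that
$$S(h;\epsilon)=(n-h)\rho(h)E\epsilon_t^2+O_p(\sqrt b\,a),\qquad Q(h;\epsilon)=O_p(\sqrt b\,a).$$
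Since $\sqrt n\le a$ and $M_n=O_p(a)$, we have $\hat s(h)=O_p((\sqrt b+\lambda)a)$. Therefore $|\hat t(h)|/\sqrt{\ln n}\overset p\to\infty$.

**Claim (c).** Let $Ee_t^2=1$ and $\psi=\pm\psi_h(r)=O(\ln n/\sqrt n)$. Then
$$\epsilon_t\epsilon_{t-h}=e_te_{t-h}+\psi e_{t-h}^2+\psi e_te_{t-2h}+\psi^2e_{t-h}e_{t-2h}.$$
Apply the proof of Lemma 2.1 to $e$. By (A.5), the given lag is regular w.p.a.1. Hence $S(h;e)=O_p(\sqrt{n-h})$ and $Q(h;e)\le\sqrt{n-h}\,(1+o_p(1))$.

The second term sums to $\psi(n-h)(1+o_p(1))$ by the ergodic theorem. Replacing $e$ with $e^{(m)}$ and computing a variance shows that the third sums to $O_p(|\psi|\sqrt{nb})$. The fourth sums to $O_p(n\psi^2)$. By (A.13), these three terms change $Q$ by $O_p(|\psi|bn^{2/p})=o_p(\sqrt{n-h})$. Since $\hat\sigma^2\overset p\to1$, we conclude that $|\hat t(h)|=(1+o_p(1))\sqrt{2r\ln L}$. This exceeds $z_L$ w.p.a.1. QED.

**Proof of Theorem 3.2.**

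**Claim (a).** We use a truncated second moment, as in Ingster and Suslina (2003). Under $P_h$ the covariance matrix is $I_n+N_h$, where $N_h$ has $\psi_h/(1+\psi_h^2)$ on the two $h$-th off-diagonals and zeros elsewhere. Its operator norm is $O(\ln n/\sqrt n)$, and $\mathrm{tr}N_h^2\sim4r\ln L$.

Let $\mathcal L_h=dP_h/dP_0$. For $h\ne k$ we have $\mathrm{tr}(N_hN_k)=0$. A Gaussian integral then gives
$$E_0[\mathcal L_h\mathcal L_k]=\det(I_n-N_hN_k)^{-1/2}=\exp\{O(\ln^4n/n)\}.$$
Under $P_h$, $\ln\mathcal L_h$ is distributed as $\frac12\sum_i\{\mu_iz_i^2-\ln(1+\mu_i)\}$, where $\mu_i$ are the eigenvalues of $N_h$ and $z_i$ are iid $N(0,1)$. Its mean is $(r+o(1))\ln L$ and its variance is $O(\ln L)$.

Fix $r'\in(r,1)$ and put $\tilde{\mathcal L}_h=\mathcal L_hI(\mathcal L_h\le L^{r'})$. Then $E_0\tilde{\mathcal L}_h\to1$ uniformly, and $E_0\tilde{\mathcal L}_h^2\le L^{r'}$. Since $|\mathcal H|\sim L$, the average of the $\tilde{\mathcal L}_h$ has mean $1+o(1)$ and second moment at most $1+o(1)$. So the average of the $\mathcal L_h$ tends to one in $L_1(P_0)$.

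**Claim (b).** We reduce the problem to testing a mean. We then hide a rare tail, in the manner of Bahadur and Savage (1956) and Devroye, Lerasle, Lugosi and Oliveira (2016). Let $A_t$ be iid and integrable, let $s_t$ be independent fair signs, and set
$$\epsilon_t=s_t|A_t|^{1/2}+s_{t-1}\,\mathrm{sign}(A_{t-1})\,|A_{t-1}|^{1/2}.\tag{A.14}$$
This process is centered and 1-dependent, with variance $2E|A_t|$ and $\rho(1)=EA_t/(2E|A_t|)$.

For $P_0$, let $A_t$ be symmetric with $P(|A_t|>x)=x^{-\kappa/2}$ for $x\ge1$. Then $P(|\epsilon_t|>x)$ is of exact order $x^{-\kappa}$, so the tail condition in Assumption 3.b holds. For $P_n$, replace $A_t$ by zero when $A_t<-(n/\eta)^{2/\kappa}$. The sample changes with probability at most $(n+1)\eta/(2n)\le\eta$. The mean of $A_t$ becomes a positive constant times $(n/\eta)^{2/\kappa-1}$.

**Claim (c).** Put $a_0=0$ and $a_k=(n_k/k)^{2/p}$. Choose $n_k$ recursively so that $n_k\ge2n_{k-1}$ and $\ln n_k\ge8k^2+2\sqrt{a_{k-1}}$. In (A.14), let $A_t=-a_k$ with probability $1/(kn_k)$, $k\ge1$. Put the remaining mass at the constant in $(0,4]$ that makes $EA_t=0$. Since $\sum_ka_k^{p/2}/(kn_k)=\sum_kk^{-2}$, we have $E|\epsilon_t|^p<\infty$ and $E|A_t|\le4$. This defines $P_0$.

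For $P_k$, replace the values $-a_i$, $i\ge k$, by zero. A sample of size $n_k$ changes with probability at most $4/k$. Under $P_k$,
$$|\epsilon_t|\le2\max\{2,\sqrt{a_{k-1}}\}\le\ln n_k,\qquad\rho(1)\ge\frac{a_k}{8kn_k}\ge\frac{n_k^{2/p-1}}{\ln n_k}.$$
QED.
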